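\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\D}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{False-vacuum decay on real-time contours:\\
spherical bounces, all loop orders and the critical Wick angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the real-time calculation of false-vacuum decay from one loop about a planar wall to all loop orders about the spherical bounce, and we determine on which time contours it can be carried out. We consider a massive scalar field with a polynomial potential in $d\geq2$ spacetime dimensions. On any contour along which imaginary time does not decrease, we prove the following alternative. Either the analytically continued bounce is unbounded near a finite point, or its action, its fluctuation determinant and all of its regularized Feynman diagrams equal their Euclidean values. The second case includes contours with arbitrarily long stretches of exactly real time. It does not include the usual straight contour close to the Minkowski axis when the potential is bounded below: we prove that the complex bounce then blows up at a critical Wick angle. For the quartic potential, the permitted rotation away from Euclidean time tends to zero in the thin-wall limit. The alternative also shows that the tower of complex bounces obtained in quantum mechanics by winding the contour around poles does not arise in this way in field theory. With the standard prescription for the false-vacuum integration cycle, the optical theorem gives the Euclidean decay rate to all orders.
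\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A metastable vacuum decays by nucleating bubbles of a phase of lower energy~\cite{KOV,Coleman,CC}. The rate of this process decides whether the electroweak vacuum is long-lived and how cosmological phase transitions proceed. It is almost always computed in imaginary time, and it is natural to ask how much of the computation can be done in the real time in which the decay takes place.

To fix the setting, consider a real scalar field in $d\geq2$ spacetime dimensions. Its potential $V$ is a real polynomial of degree $p+1\geq3$, with a false vacuum at $\phi=0$:
\begin{equation}
V(0)=V'(0)=0,\qquad V''(0)=m^2>0 .
\end{equation}
The bounce is a nonzero real $O(d)$-symmetric solution, whose profile obeys
\begin{equation}
\label{eq:radial}
f''+\frac{d-1}{r}f'=V'(f),\qquad f'(0)=0,\qquad f(\infty)=0 .
\end{equation}
We denote its Euclidean action by $S_B$. Whenever we discuss fluctuations, we assume, as in Ref.~\cite{CC}, that the Euclidean fluctuation operator has one negative eigenvalue and no zero modes other than the $d$ translations.

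In real time, tunneling is described by complex saddle points~\cite{Turok,TK,CU}. Ai, Garbrecht and Tamarit~\cite{AGT} continued the bounce to the straight contour $\tau=ie^{-i\theta}t$, where $\tau$ is the Euclidean time and $\theta\to0^+$ is the Minkowski limit. They reduced the Gaussian integral on its Lefschetz thimble to a determinant, found the ratio of the bounce and false-vacuum determinants to be independent of $\theta$, and recovered the one-loop rate from an optical theorem. Their continuation of the eigenmodes is carried out for a planar wall and only outlined for a spherical bubble. It also presupposes that the bounce stays regular for all $\theta>0$.

Most of the subsequent progress concerns quantum mechanics. It includes real-time saddles at finite time~\cite{NSY,BR,SK}, one-loop rates at general $\theta$~\cite{GW1}, the relation of the integration cycle to resonant states~\cite{GW2}, and real-time Feynman rules about instantons~\cite{Kolganov}. Singularities in complex time are known to matter there~\cite{BLL,LSK}. In the tilted double well, the action of the bounce changes by an imaginary amount whenever the contour crosses a pole~\cite{DSTUZ,HST}. Durakovic et al.~\cite{DSTUZ} found that the resulting tower of saddles cancels the decay rate, and they asked whether additional contributions occur in continuum field theory.

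In field theory, contours made of Euclidean and Minkowskian pieces have long been used to compute tunneling exponents~\cite{RST,KT,SS}; see Ref.~\cite{JKMN} for recent related work at the same order. Shkerin and Sibiryakov~\cite{SS} note that the singularities of the bounce lie off the real-time axis when the potential is bounded below. On the mathematical side, Cappiello and Nicola~\cite{CN} proved that decaying solutions of equations of this kind are holomorphic in some sector. We know of no earlier proof that the rotation of the field-theoretical bounce must stop short of real time, or that its loop expansion is independent of the contour.

In this work we call a contour \emph{regular} if the continued bounce has no singularity on it. The precise definition is given in Section~\ref{sec:contours}. We establish three results.
\begin{enumerate}
\item[(I)] On a contour that is not regular, the continued bounce is unbounded near a finite point. On every regular contour, its action, its determinant ratio and every order of its loop expansion equal their Euclidean values, for each value of the ultraviolet cutoff.
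\item[(II)] There are regular contours for every asymptotic angle $\theta\in(0,\pi/2]$, and regular contours containing exactly real time of any finite duration.
\item[(III)] If $V$ is bounded below, there is an angle $\theta_c\in(0,\pi/2)$ such that the straight contour is regular precisely for $\theta>\theta_c$. For the quasi-degenerate quartic potential with bubble radius $R_w$, one has $\cos\theta_c\leq(\pi+o(1))/(mR_w)$.
\end{enumerate}
Results (I) and (II) remove the planar-wall and one-loop restrictions of Ref.~\cite{AGT}. Result (III) shows that the straight contour used there has to be modified, even for the model used there as an example. These are statements about the saddle point and its formal loop expansion. For the choice of the false-vacuum integration cycle we adopt the prescription of Refs.~\cite{CC,AGT}, which we do not derive.

We borrow two devices. One is the description of a contour by a complex lapse, as in Refs.~\cite{BLL,DSTUZ}. The other comes from complex scaling~\cite{AC,Hunziker}: a quantity that is holomorphic in a deformation parameter and invariant under real deformations is constant. Our task is to show that this argument reaches every regular contour, and to prove the estimates that it requires.

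The paper is arranged as follows. In Section~\ref{sec:saddles} we construct the complex bounce and prove the existence of the critical angle. Section~\ref{sec:loops} treats the fluctuations and completes the proof of (I). The examples in Section~\ref{sec:examples} give (II) and the rest of (III). We obtain the decay rate in Section~\ref{sec:rate} and conclude in Section~\ref{sec:conclusions}. Appendix~\ref{app:profile} contains three facts about Eq.~\eqref{eq:radial}. Throughout, $c$ denotes positive constants that may change from line to line.

\section{Complex saddle points on general time contours}
\label{sec:saddles}

\subsection{Time contours and the complex bounce}
\label{sec:contours}

By a \emph{contour} we mean a piecewise continuously differentiable curve $\tau(s)$, $s\in\mathbb{R}$, whose lapse $N=\D\tau/\D s$ satisfies, for some $b>0$,
\begin{equation}
\label{eq:lapse}
b\leq|N|\leq b^{-1},\qquad \Re N\geq0,\qquad \Re N\geq b\quad\text{for }|s|\geq b^{-1}.
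\end{equation}
Euclidean evolution has $N=1$ and real-time evolution has $N=i$. The straight contour of Ref.~\cite{AGT} is $\tau=e^{i\alpha}s$ with $\alpha=\pi/2-\theta$. We write $x=(s,\bx)$, $|x|=|s|+|\bx|$, $\partial_\tau=N^{-1}\partial_s$ and $\partial_\mu=(\partial_\tau,\nabla)$. The weight in the path integral is $e^{-S/\hbar}$, where
\begin{equation}
\label{eq:action}
S[\phi]=\int\D^dx\,N\left[\tfrac12(\partial_\tau\phi)^2+\tfrac12(\nabla\phi)^2+V(\phi)\right].
\end{equation}
We put the center of the bounce at $\tau=0$, $\bx=0$. The contour need not pass through this point, so complex time translations are included.

In terms of $\zeta=r^2$, the profile $F(\zeta)=f(r)$ satisfies
\begin{equation}
\label{eq:F}
4\zeta F''+2d\,F'=V'(F).
\end{equation}
We show in Appendix~\ref{app:profile} that $F$ is holomorphic near $[0,\infty)$. We also show there that, for some $R>0$, the function $f$ is holomorphic in a half-plane, with
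\begin{equation}
\label{eq:tail}
|f(r)|\leq c\,|r|^{-(d-1)/2}e^{-m\Re r}\qquad\text{for }\Re r>R .
\end{equation}

On a slice of fixed $\tau$, the variable $\zeta=\tau^2+\bx^2$ runs over a horizontal half-line. Its far end lies in the region $\Re\sqrt\zeta>R$, where the field is given by the tail~\eqref{eq:tail}. We therefore let $\Sigma$ be the set of $\zeta\in\mathbb{C}$ such that $F$ can be continued analytically from the far end along the whole half-line $\zeta+[0,\infty)$. A continuation along a segment extends to a thin rectangle about it, so $\Sigma$ is open and $F$ is single-valued and holomorphic on it. By construction,
\begin{equation}
\label{eq:shift}
\Sigma+[0,\infty)=\Sigma .
\end{equation}
The corresponding set of times,
\begin{equation}
\cD=\{\tau\in\mathbb{C}:\ \tau^2\in\Sigma\},
\end{equation}
is open and symmetric under $\tau\to-\tau$ and $\tau\to\bar\tau$. It contains the real axis. It also contains the half-planes $|\Re\tau|>R$, because $\Re\sqrt\zeta$ does not decrease when $\zeta$ moves to the right.

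We call a contour \emph{regular} if it lies in $\cD$. On a regular contour, the complex bounce
\begin{equation}
\label{eq:bounce}
\varphi(x)=F\big(\tau(s)^2+\bx^2\big)
\end{equation}
solves $(\partial_\tau^2+\nabla^2)\varphi=V'(\varphi)$, by Eq.~\eqref{eq:F}. Both $\varphi$ and $\partial_\tau\varphi$ are continuous at corners of the contour, so $\varphi$ is a stationary point of the action~\eqref{eq:action}.

Suppose instead that the contour contains a point $\tau\notin\cD$. The continuation along that slice then ends at some $\zeta_*=\tau^2+\bx_*^2\notin\Sigma$, and $\zeta_*\neq0$. If $F$ stayed bounded on approaching $\zeta_*$, so would $F'$, since $4(\zeta^{d/2}F')'=\zeta^{d/2-1}V'(F)$. Cauchy's existence theorem would then continue $F$ to discs of a fixed radius about points arbitrarily close to $\zeta_*$, giving $\zeta_*\in\Sigma$. Hence the field is unbounded as $|\bx|\downarrow|\bx_*|$. This is the first assertion of (I).

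\subsection{Deformation of regular contours}
\label{sec:deformation}

We now show that no singularity can lie between a regular contour and the Euclidean axis. Precisely,
\begin{equation}
\label{eq:flatten}
\xi+it\ \text{ lies on a regular contour}\quad\Longrightarrow\quad \xi+iyt\in\cD\quad\text{for }0\leq y\leq1 .
\end{equation}

By symmetry we may take $\xi,t\geq0$, and the case $yt=0$ is trivial. If $\xi=0$, then $(iyt)^2-(it)^2\geq0$, and the claim follows from Eq.~\eqref{eq:shift}. Otherwise, follow the contour from an earlier point with $\Re\tau=0$ up to $\xi+it$. The product $\Re\tau\,\Im\tau$ varies continuously from $0$ to $\xi t$, so there is an intermediate point $\xi'+it'$ with $\xi't'=y\xi t$. Since $\Re\tau$ does not decrease, $0<\xi'\leq\xi$ and therefore $t'\geq yt$. It follows that
\begin{equation}
(\xi+iyt)^2-(\xi'+it')^2=(\xi^2-\xi'^2)+(t'^2-y^2t^2)
\end{equation}
is real and nonnegative. Since $(\xi'+it')^2\in\Sigma$, Eq.~\eqref{eq:shift} proves the claim.

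This is where field theory differs from quantum mechanics. For $d=1$, a pole of $f$ at $r_*$ excludes only the times $\pm r_*$, and a contour can pass on either side of them. For $d\geq2$, a singularity excludes the curves $\tau^2=r_*^2-\bx^2$, which extend to $\pm i\infty$.

\subsection{The critical angle}
\label{sec:critical}

Let $\alpha_c$ be the largest $\alpha\leq\pi/2$ such that the sector $|\arg r|<\alpha$ lies in $\cD$, or equivalently such that $f$ is holomorphic in this sector. Since $\cD$ contains a neighborhood of $[0,R+1]$ and the half-plane $\Re r>R$, we have $\alpha_c>0$, in accordance with Ref.~\cite{CN}. We shall prove that
\begin{equation}
\label{eq:nogo}
V\text{ bounded below}\quad\Longrightarrow\quad\alpha_c<\pi/2 .
\end{equation}
The idea is that holomorphy in the whole half-plane $\Re r>0$ would force the interior of the expanding bubble to return to the false vacuum.

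By Eq.~\eqref{eq:radial}, the derivative of $\frac12f'^2-V(f)$ is $-(d-1)f'^2/r$. Hence
\begin{equation}
\label{eq:V0}
V(f(0))=-(d-1)\int_0^\infty\frac{\D r}{r}\,f'^2<0 .
\end{equation}
The field inside the light cone, $\psi(t)=f(it)$, is real and solves
\begin{equation}
\ddot\psi+\frac{d-1}{t}\dot\psi=-V'(\psi),\qquad\psi(0)=f(0),\qquad\dot\psi(0)=0 .
\end{equation}
Its energy does not increase, so
\begin{equation}
\label{eq:trapped}
\tfrac12\dot\psi^2+V(\psi)\leq V(f(0))<0 .
\end{equation}
A nonconstant polynomial that is bounded below tends to $+\infty$ in both directions. Thus $\psi$ exists for all $t\geq0$, with $\psi$ and $\dot\psi$ bounded. By Cauchy's existence theorem, $f$ continues from the origin to a neighborhood of the positive imaginary axis. Moreover, there is a $\delta_0\in(0,1)$ such that this continuation is holomorphic and bounded on $|\Re r|<\delta_0$, $\Im r\geq1$.

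Now suppose that $\alpha_c=\pi/2$. The continuation just constructed agrees near the origin with the function $f$ on $\Re r>0$, and therefore also all along the right-hand side of the imaginary axis. The functions
\begin{equation}
f_j(z)=f(z+ij),\qquad j=2,3,\dots,
\end{equation}
are thus holomorphic on the half-strip $\Re z>-\delta_0$, $|\Im z|<1$.

They are also uniformly bounded there. We have seen this for $|\Re z|<\delta_0$. For $\Re z\geq\delta_0/2$ we use the following estimate from Appendix~\ref{app:profile}. Any solution of the differential equation~\eqref{eq:radial} that is holomorphic on a disc $|r-r_0|<\delta\leq1$ not containing the origin satisfies
\begin{equation}
\label{eq:apriori}
|f(r_0)|\leq c\,\delta^{-2/(p-1)},
\end{equation}
where $c$ depends only on $V$ and $d$.

For $\Re z>R$, the factor $|r|^{-(d-1)/2}$ in Eq.~\eqref{eq:tail} gives $f_j(z)\to0$. By Vitali's theorem, $f_j\to0$ on the whole half-strip. In particular $\psi(j)=f_j(0)\to0$, so $V(\psi(j))\to0$. This contradicts Eq.~\eqref{eq:trapped} and proves Eq.~\eqref{eq:nogo}. The same proof applies to a potential that is unbounded below, provided the component of $\{V<0\}$ containing $f(0)$ is bounded.

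When $\alpha_c<\pi/2$, there is a point
\begin{equation}
\label{eq:rc}
r_c\notin\cD,\qquad\arg r_c=\alpha_c,\qquad0<\Re r_c\leq R .
\end{equation}
Otherwise the compact part $\Re r\leq R+1$ of the two boundary rays would have a neighborhood in $\cD$, and the sector could be enlarged. By Eq.~\eqref{eq:flatten} and the symmetries of $\cD$, every regular contour must then obey
\begin{equation}
\label{eq:gate}
|\Im\tau|<\Im r_c\qquad\text{wherever}\qquad|\Re\tau|=\Re r_c .
\end{equation}
In crossing the bubble, it has to advance by $2\Re r_c$ in imaginary time while its net advance in real time is less than $2\Im r_c$.

\section{Analytic continuation of the loop expansion}
\label{sec:loops}

We now prove that the whole expansion about $\varphi$ is the same on all regular contours. The argument makes no use of continuum eigenfunctions, so it needs neither a separation of variables nor a completeness relation for a non-Hermitian operator.

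\subsection{Feynman rules on the thimble}
\label{sec:rules}

Operators act on the fixed Hilbert space $L^2(\mathbb{R}^d,\D^dx)$, and their kernels are taken with respect to $N\D^dx$. We use the bilinear form $(u,v)=\int\D^dx\,Nuv$ and define
\begin{equation}
\begin{gathered}
L=-\partial_\tau^2-\nabla^2+m^2,\qquad C=L^{-1},\qquad W=V''(\varphi)-m^2,\qquad\cM=L+W,\\
P=S_B^{-1}\sum_\mu\partial_\mu\varphi\,(\partial_\mu\varphi,\,\cdot\,),\qquad U=W+m^2P,\qquad G=(L+U)^{-1}-m^{-2}P .
\end{gathered}
\end{equation}
We will show that $P$ projects onto the zero modes of $\cM$ and that $L+U$ is invertible. Then $G$ is the inverse of $\cM$ on the fluctuations $\eta$ with $P\eta=0$.

The Gaussian integral on a thimble gives the inverse square root of the determinant of the Hessian~\cite{AGT}, and its moments follow from Wick's rule with the inverse Hessian. Trading the zero modes for collective coordinates in the usual way~\cite{GS}, we obtain the contribution of half of the bounce thimble, relative to the false vacuum and per unit of $\D\tau_0\,\D^{d-1}\bx_0$:
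\begin{equation}
\label{eq:K}
\cK=\frac12\left[\det\nolimits_{\mu\nu}\frac{(\partial_\mu\varphi,\partial_\nu\varphi)}{2\pi\hbar}\right]^{1/2}e^{-S[\varphi]/\hbar}\,\Delta^{-1/2}\sum_{l\geq0}c_l\,\hbar^l,
\qquad\Delta=\frac{\det'\cM}{\det L}.
\end{equation}
We take this formal series, regularized as follows, as the definition of the loop expansion.

Fix an integer $n>d/2+1$ and introduce the covariant cutoff $\rho=\Lambda^{2n}(L+\Lambda^2)^{-n}$. Formally $\Delta=m^{-2d}\det(1+UC)$. As in Euclidean calculations~\cite{BK}, we separate the lowest orders in $U$ and regularize only these:
\begin{equation}
\label{eq:Delta}
\Delta=m^{-2d}\,\det\nolimits_d(1+UC)\,\exp\Bigg[\sum_{j=1}^{d-1}\frac{(-1)^{j+1}}{j}\operatorname{tr}(U\rho C\rho)^j\Bigg].
\end{equation}
The traces stand for the cyclic integrals of the kernels. The modified Fredholm determinant is defined from the nonzero eigenvalues $\lambda_i$ of an operator $K$ by
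\begin{equation}
\det\nolimits_d(1+K)=\prod_i(1+\lambda_i)\exp\Bigg[\sum_{j=1}^{d-1}\frac{(-\lambda_i)^j}{j}\Bigg].
\end{equation}
It is a holomorphic function on the Schatten class $\mathfrak{S}_d$ of operators with $\|K\|_d^d=\operatorname{tr}|K|^d<\infty$. It vanishes precisely when $1+K$ is not invertible (Ref.~\cite{Simon}, Chapter~9).

The coefficients $c_l$ are given by
\begin{align}
\label{eq:cl}
\sum_{l\geq0}c_l\,\hbar^l&=\frac{\Big\langle\det_{\mu\nu}\big[\delta_{\mu\nu}-S_B^{-1}(\partial_\mu\partial_\nu\varphi,\rho\eta)\big]\,e^{-S_{\rm int}[\varphi,\eta]/\hbar}\Big\rangle_G}{\big\langle e^{-S_{\rm int}[0,\eta]/\hbar}\big\rangle_C},\\
S_{\rm int}[\varphi,\eta]&=\int\D^dx\,N\Bigg[\sum_{j\geq3}\frac{V^{(j)}(\varphi)}{j!}(\rho\eta)^j+\sum_{l\geq1}\hbar^l\,Y_l(\varphi,\rho\eta,L\rho\eta)\Bigg].
\end{align}
The brackets denote Wick contraction of $\eta$ with $\hbar G$ or $\hbar C$, and the $d\times d$ determinant is the Jacobian of the collective coordinates. The counterterms $Y_l$ are arbitrary real polynomials whose coefficients may depend on $\Lambda$ but not on the contour. They include wave-function renormalization, since $L\varphi$ is a polynomial in $\varphi$. The division in Eq.~\eqref{eq:cl} means that the false-vacuum integrand is subtracted from that of each connected vacuum diagram.

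\subsection{Continuation in the lapse}
\label{sec:principle}

We connect a regular contour to the Euclidean axis in two steps. The first family,
\begin{equation}
\label{eq:fam1}
\tau^\varepsilon(s)=\tau(s)+\varepsilon s,\qquad0\leq\varepsilon\leq\varepsilon_0,
\end{equation}
makes $\Re N$ strictly positive. For a regular contour with $\inf\Re N>0$, the second family is
\begin{equation}
\label{eq:fam2}
\tau_z(s)=\Re\tau(s)+z\,\Im\tau(s),\qquad z\in\mathcal{O},
\end{equation}
where $\mathcal{O}$ is a thin connected neighborhood of the segment from $0$ to $i$.

If $\varepsilon_0$ and $\mathcal{O}$ are small enough, each family satisfies Eq.~\eqref{eq:lapse} with a common $b$. It then also has a common $s_1$ such that $|\Re\tau|>R+1$ for $|s|>s_1$. For $|s|\leq s_1$, the points of the contours lie in a compact subset of $\cD$ when $\varepsilon=0$ and, by Eq.~\eqref{eq:flatten}, when $z$ is on the segment. Since $\cD$ is open, this remains true for the entire families after shrinking $\varepsilon_0$ and $\mathcal{O}$. In particular, all their members are regular.

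Suppose that a quantity $X[\tau]$, defined on regular contours, has three properties:
\begin{enumerate}
\item[(a)] it is continuous along the families~\eqref{eq:fam1};
\item[(b)] it is holomorphic along the families~\eqref{eq:fam2};
\item[(c)] it takes its Euclidean value $X_E$ whenever $\tau(s)$ is real.
\end{enumerate}
Then $X=X_E$ on every regular contour. Indeed, $\tau_z$ is real for real $z$, so the identity theorem gives $X[\tau_z]=X_E$ throughout $\mathcal{O}$. This includes $z=i$, which is the contour itself. Applying this to $\tau^\varepsilon$ and letting $\varepsilon\to0$ gives the general case.

Property (c) holds for every ingredient of Eq.~\eqref{eq:K}. A real contour is a bi-Lipschitz change of the time coordinate, which turns $N\D s$ into $\D\tau$. It relates $L$, $W$ and $P$ to the Euclidean operators by one similarity transformation. It remains to show that these ingredients exist and have properties (a) and (b). We will also speak of (a) and (b) for vectors and operators, with respect to their norms.

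\subsection{Uniform estimates}
\label{sec:estimates}

All constants below are uniform along each of the two families.

\paragraph{Background.}
For $s\geq s'$, let $\delta\tau=\tau(s)-\tau(s')$ and $r(x,x')=\sqrt{\delta\tau^2+(\bx-\bx')^2}$. We take the branch that is continuous on $\Re\delta\tau\geq0$ and positive for $\delta\tau>0$, and we extend $r$ symmetrically to $s<s'$. From Eq.~\eqref{eq:lapse} and $(\Re r)^2\geq\Re(r^2)$,
\begin{equation}
\Re r\geq\Re\delta\tau\geq b|s-s'|-2,\qquad\Re r\geq|\bx-\bx'|-b^{-1}|s-s'| .
\end{equation}
A suitable weighted average gives
\begin{equation}
\label{eq:distance}
\Re r(x,x')\geq b_1|x-x'|-b_2,\qquad b_1>0 .
\end{equation}
In the same way $\Re\sqrt{\tau(s)^2+\bx^2}\geq b_1|x|-b_2$, after adjusting $b_2$. Where this real part is at most $R+1$, the argument of $F$ in Eq.~\eqref{eq:bounce} stays in a compact subset of $\Sigma$. Elsewhere we use Eq.~\eqref{eq:tail} and Cauchy's inequalities. Thus, for some $a>0$ and for derivatives of each order,
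\begin{equation}
\label{eq:local}
|\varphi(x)|+|W(x)|+|\partial_{\mu_1}\cdots\partial_{\mu_j}\varphi(x)|\leq c\,e^{-3a|x|}.
\end{equation}
These functions have properties (a) and (b) locally uniformly in $x$. With $w=e^{-a|x|}$, the operator $\widetilde U=w^{-1}Uw^{-1}$ is therefore bounded, and it has properties (a) and (b) in the operator norm.

\paragraph{Free propagators.}
At fixed spatial momentum $\bk$ and for $\mu>-m^2$, the kernel of $(L+\mu)^{-1}$ is
\begin{equation}
\label{eq:free}
\frac{e^{-\omega\,\delta\tau}}{2\omega},\qquad\omega=\sqrt{\bk^2+m^2+\mu},
\end{equation}
where $\delta\tau$ is the later time minus the earlier one. By Schur's test, it defines an operator of norm at most $c/\omega$. It is the unique inverse, because no nonzero combination of $e^{\pm\omega\tau(s)}$ is square integrable.

Let $h_1$ and $h_2$ each stand for $\rho$ or $L\rho$, and let $h$ be one of $h_1$, $h_1C$ and $h_1Ch_2$. Then $h$ is a rational function of $L$ that decays faster than $L^{-d/2}$. By partial fractions, its Euclidean kernel $h_E(r)$ is a finite sum of Bessel terms $r^{j-d/2}K_{j-d/2}(Mr)$ with $M\geq m$, whose singularities at $r=0$ cancel. So $h_E$ is continuous on $\Re r\geq0$, and it is bounded there by a polynomial in $|r|$ times $e^{-m\Re r}$.

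On a general contour, the kernel of $h$ is $h_E(r(x,x'))$. To see this, note that the Fourier integrals of Eq.~\eqref{eq:free} and of its $\mu$-derivatives are holomorphic for $\Re\delta\tau>0$ and equal the Euclidean kernels for $\delta\tau>0$. The case $\Re\delta\tau=0$ follows as a limit of tempered distributions in $\bx-\bx'$. Using Eq.~\eqref{eq:distance}, and choosing $a$ small enough, we obtain
\begin{equation}
\label{eq:line}
|h(x,x')|\leq c\,e^{-3a|x-x'|}.
\end{equation}
These kernels have properties (a) and (b) pointwise.

\paragraph{The propagator without cutoff.}
The kernel of $C$ is singular on the light cone in real-time segments, so we estimate it in momentum space. Write $C=\sum_{j\geq0}C_j$, where $C_j$ is restricted to the shell $2^jm\leq\omega<2^{j+1}m$. Then $\|wC_jw\|\leq c\,2^{-j}$. For the Hilbert--Schmidt norm, we bound $w(x')$ by $e^{-a|s'|}$ and apply Plancherel's theorem in $\bx'$:
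\begin{equation}
\label{eq:HS}
\|wC_jw\|_2^2\leq c\int_{\rm shell}\frac{\D^{d-1}\bk}{\omega^2}\leq c\,2^{j(d-3)} .
\end{equation}
Consequently
\begin{equation}
\|wC_jw\|_d^d\leq\|wC_jw\|^{d-2}\,\|wC_jw\|_2^2\leq c\,2^{-j},
\end{equation}
and $\sum_jwC_jw$ converges uniformly in $\mathfrak{S}_d$. Each term has properties (a) and (b) in $\mathfrak{S}_2\subset\mathfrak{S}_d$, by dominated convergence in the integral that leads to Eq.~\eqref{eq:HS}. We conclude that
\begin{equation}
\label{eq:BS}
K=\widetilde U\,wCw\in\mathfrak{S}_d
\end{equation}
has properties (a) and (b) in the norm of $\mathfrak{S}_d$.

\subsection{Action, zero modes and fluctuation determinant}
\label{sec:determinant}

By Eq.~\eqref{eq:local} and dominated convergence, the action and the products of the zero modes have properties (a) and (b). They therefore take their Euclidean values~\cite{CC},
\begin{equation}
\label{eq:classical}
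S[\varphi]=S_B,\qquad(\partial_\mu\varphi,\partial_\nu\varphi)=S_B\,\delta_{\mu\nu}.
\end{equation}
Hence $P$ is a projector of rank $d$. Differentiating the field equation gives $\cM P=0$, and the symmetry of $\cM$ in the bilinear form gives $P\cM=0$.

The operators $UC=w(\widetilde UwC)$ and $K=(\widetilde UwC)w$ have the same nonzero eigenvalues, with the same algebraic multiplicities. So $\det_d(1+UC)=\det_d(1+K)$ exists and has properties (a), (b) and (c). It therefore equals its Euclidean value. This value is not zero, because the Euclidean operator $\cM+m^2P$ is invertible by assumption. It follows that $1+K$ is invertible on every regular contour, and that $(1+K)^{-1}$ has properties (a) and (b). Direct multiplication then verifies
\begin{equation}
\label{eq:resolvent}
(L+U)^{-1}=C-Cw\,(1+K)^{-1}\widetilde U\,wC .
\end{equation}
If $\cM u=0$, then $(L+U)(1-P)u=0$ and so $u=Pu$. Thus no additional zero mode appears on any regular contour.

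The same argument applies to $\det_d(1+W(L-\lambda)^{-1})$ for real $\lambda<m^2$. The real eigenvalues of $\cM$ below $m^2$, including the negative one, are therefore those of the Euclidean operator.

The traces in Eq.~\eqref{eq:Delta} are integrals over chains of kernels~\eqref{eq:line}, with a factor bounded as in Eq.~\eqref{eq:local} at each vertex. They have properties (a) and (b) by dominated convergence. Altogether,
\begin{equation}
\label{eq:oneloop}
\Delta=\Delta_E<0,
\end{equation}
where the sign comes from the single Euclidean negative mode. This is the determinant identity of Ref.~\cite{AGT}, now for a spherical bounce of any wall thickness and on any regular contour.

\subsection{Higher loops}
\label{sec:higher}

Apart from the exponential of the one-loop counterterm, each $c_l$ is a polynomial in finitely many connected diagrams. These are subtracted vacuum diagrams, or diagrams with one-leg vertices $\partial_\mu\partial_\nu\varphi$ from the Jacobian. We count a counterterm evaluated on the background as a diagram with one vertex and no lines.

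By Eq.~\eqref{eq:resolvent}, each line splits as $h_1Gh_2=h_1Ch_2+J$, where
\begin{equation}
J=-h_1Cw\,(1+K)^{-1}\widetilde U\,wCh_2-m^{-2}h_1Ph_2 .
\end{equation}
By Eq.~\eqref{eq:line}, the function $w(\cdot)\,(Ch_2)(\cdot,x')$ has $L^2$ norm at most $c\,e^{-a|x'|}$, and it has properties (a) and (b) in this norm. The same holds for the factor on the left. The term with $P$ is estimated directly from Eqs.~\eqref{eq:local} and~\eqref{eq:line}. Thus $J(x,x')$ has properties (a) and (b) pointwise, and
\begin{equation}
\label{eq:J}
|J(x,x')|\leq c\,e^{-a|x|-a|x'|}\leq c\,e^{-a|x-x'|/2}\,e^{-a|x|/2}.
\end{equation}
Similarly, each vertex coefficient is its constant false-vacuum value plus a remainder bounded as in Eq.~\eqref{eq:local}.

Insert these decompositions into a connected diagram with vertices $x_1,\dots,x_q$, and expand. In a vacuum diagram, the term that contains neither a $J$ nor a vertex remainder is exactly the false-vacuum integrand, which is subtracted. A diagram with a Jacobian vertex has no such term. Every remaining term is bounded, after relabeling, by
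\begin{equation}
c\,e^{-a|x_1|/2}\prod_{\text{lines }(ij)}e^{-a|x_i-x_j|/2}.
\end{equation}
This is integrable over $x_1,\dots,x_q$, as one sees by keeping only the lines of a spanning tree and integrating from its leaves toward $x_1$.

Every diagram therefore converges absolutely, even when the contour contains exactly real time, and it has properties (a) and (b) by dominated convergence. By Section~\ref{sec:principle} it equals the Euclidean diagram. Together with Eqs.~\eqref{eq:classical} and~\eqref{eq:oneloop}, and with the square roots chosen as in Euclidean time, this gives
\begin{equation}
\label{eq:main}
c_l=c_l^E\quad\text{for all }l,\qquad\cK=\cK_E,
\end{equation}
on every regular contour. The proof of (I) is complete. Since Eq.~\eqref{eq:main} holds for each $\Lambda$ and each choice of the $Y_l$, it also holds for $\Lambda\to\infty$ whenever the Euclidean limit exists.

\section{Examples of regular and singular contours}
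\label{sec:examples}

\subsection{Contours with real-time segments}
\label{sec:staircase}

Choose $\ell>R$ and any $T_1,T_2\geq0$. The polygon
\begin{equation}
\label{eq:staircase}
-\infty-iT_1\ \to\ -\ell-iT_1\ \to\ -\ell\ \to\ \ell\ \to\ \ell+iT_2\ \to\ +\infty+iT_2
\end{equation}
is regular, because each of its points is real or has $|\Re\tau|>R$. Its outer legs prepare the false vacuum. Its vertical legs describe evolution over the real time $T=T_1+T_2$, with no $i\epsilon$. The length $2\ell$ of the central Euclidean segment does not depend on $T$.

For a given $\theta\in(0,\pi/2]$, we may instead take $T_1=T_2=\ell\cot\theta$ and replace the outer legs by the corresponding parts of the line $\tau=ie^{-i\theta}s$. This contour is again regular. It differs from that of Ref.~\cite{AGT} only in a bounded region, so it represents the same evolution operator. This proves (II).

If $V$ is bounded below, the central segment cannot be removed. By Eq.~\eqref{eq:gate}, these contours fail to be regular when $\ell\leq\Re r_c$ and $\max(T_1,T_2)\geq\Im r_c$.

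\subsection{Straight contours}
\label{sec:straight}

Let $V$ be bounded below. The line $\tau=e^{i\alpha}s$ is regular for $0\leq\alpha<\alpha_c$. For $\alpha_c\leq\alpha<\pi/2$ it violates Eq.~\eqref{eq:gate}, as does every line parallel to it. This proves the first part of (III), with $\theta_c=\pi/2-\alpha_c$.

On the line at angle $\alpha<\alpha_c$, the field takes all the values $F(\zeta)$ with $0\leq\arg\zeta\leq2\alpha$. By Section~\ref{sec:contours}, $F$ is unbounded on $r_c^2+(0,\infty)$. Hence
\begin{equation}
\label{eq:blowup}
\sup_x|\varphi(x)|\to\infty\qquad\text{as }\theta\downarrow\theta_c .
\end{equation}

The divergence cannot be avoided by a bifurcation to another even saddle. Consider the field equation as a map between the Sobolev spaces $H^{k+2}$ and $H^k$, $k>d/2$, restricted to functions that are even under $x\to-x$. The symbol of $L$ has modulus at least $(k_0^2+\bk^2+m^2)\cos\alpha$, so $L$ is an isomorphism, and $W$ is a compact perturbation. The zero modes of $\cM$ are odd by Section~\ref{sec:determinant}, so $\cM$ is invertible on even functions. By the implicit function theorem, any continuous family of even solutions that starts at the Euclidean bounce coincides with $\varphi$ for $\theta>\theta_c$. By Eq.~\eqref{eq:blowup}, no such family reaches $\theta_c$.

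\subsection{The quasi-degenerate quartic potential}
\label{sec:quartic}

After a shift and a reflection of the field, the model of Ref.~\cite{AGT} takes the form
\begin{equation}
V(\phi)=\frac{m^2\phi^2}{2}\left[\left(1-\frac\phi v\right)^2-g\,\frac\phi v\right],\qquad g>0,
\end{equation}
and the thin-wall limit is $g\to0$ at fixed $m$ and $v$. The bounce is positive and decreasing~\cite{Coleman}. We define its radius by $f(R_w)=v/2$.

By Eq.~\eqref{eq:V0}, $f(0)$ lies in $\{V<0\}$, which shrinks to the point $v$. At $g=0$, the regular solution with $f(0)=v$ is constant, so continuous dependence gives $R_w\to\infty$. Moreover, $0\leq\frac12f'^2-V(f)\leq-\min V\to0$, and therefore $f'(R_w)\to-mv/4$. Continuous dependence on the data at $R_w$ now yields, for real $z$,
\begin{equation}
\label{eq:kink}
f(R_w+z)\to\frac{v}{1+e^{mz}} .
\end{equation}

Fix $\delta>\pi/m$, and suppose that the disc $|r-R_w|<\delta$ lies in $\cD$ along a sequence $g\to0$. The constant in Eq.~\eqref{eq:apriori} is uniform for small $g$, so the functions $f(R_w+z)$ are locally uniformly bounded on $|z|<\delta$. By Vitali's theorem, the limit~\eqref{eq:kink} would be holomorphic on this disc. That is impossible, since it has poles at $z=\pm i\pi/m$. For small $g$, the disc therefore does not fit into the sector $|\arg r|<\alpha_c$, and
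\begin{equation}
\label{eq:thinwall}
\cos\theta_c=\sin\alpha_c\leq\frac{\pi+o(1)}{mR_w}\to0 .
\end{equation}
This completes (III).

It also explains why the explicit example in Ref.~\cite{AGT} meets no obstruction. There, time is rotated about the center of a kink, whose poles lie on the real-time axis. For a bubble, time is rotated about a point at distance $R_w$ from the wall, and the same poles are seen at the small angle $\pi/(mR_w)$.

\section{The decay rate from the real-time amplitude}
\label{sec:rate}

To pass from $\cK$ to a rate, we use the prescription of Refs.~\cite{CC,AGT} as physical input. According to it, the false-vacuum cycle contains half of the bounce thimble, oriented such that $\Delta^{-1/2}=i|\Delta|^{-1/2}$, and multiple bounces form a dilute gas.

Let $Z[\cT]$ be the matrix element of $e^{-H\cT/\hbar}$ between false-vacuum field configurations, evaluated on this cycle in a large spatial volume $\mathcal{V}$. If the false-vacuum state is prepared by Euclidean evolution over a long time $\beta/2$, its normalized survival amplitude after the real time $T$ is $Z[\beta+iT]/Z[\beta]$.

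The center $\tau_0$ of the bounce has to be integrated along the contour. For large $\beta$, we can choose a contour of total extent $\beta+iT$ with $|\arg N|\leq\alpha<\alpha_c$ everywhere. All of its chords obey the same bound, so it is regular with respect to each of its points as the center. By Eq.~\eqref{eq:main}, the integrand is then the constant $\cK_E$, and the collective coordinates give the factor $(\beta+iT)\mathcal{V}$. Again by Eq.~\eqref{eq:main}, the integrand for any $\tau_0$ may equally well be evaluated on the real-time contour~\eqref{eq:staircase}. We find
\begin{equation}
\frac{Z[\beta+iT]}{Z[\beta]}=e^{i\sigma}\exp\left(iT\mathcal{V}\,\cK_E\right),
\end{equation}
where the phase $\sigma$ comes from the perturbative energy of the false vacuum.

In the optical theorem of Ref.~\cite{AGT}, one writes $e^{-iHT/\hbar}=e^{i\sigma}+iM$ and identifies the decay probability with $2\Im\langle e^{-i\sigma}M\rangle$. At the order of one bounce, this equals $2T\mathcal{V}\Im\cK_E$. The coefficients $c_l^E$ are real, so
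\begin{equation}
\label{eq:rate}
\frac{\Gamma}{\mathcal{V}}=\left(\frac{S_B}{2\pi\hbar}\right)^{d/2}|\Delta_E|^{-1/2}\,e^{-S_B/\hbar}\sum_{l\geq0}c_l^E\,\hbar^l .
\end{equation}
The leading term, in which $c_0^E$ supplies the one-loop counterterm, is the result of Refs.~\cite{CC,AGT}. The remaining terms are all of its Euclidean radiative corrections.

\section{Discussion and conclusions}
\label{sec:conclusions}

We have shown that the expansion about the spherical bounce is the same, diagram by diagram, on every time contour that carries the bounce without a singularity. Such contours may contain any finite amount of exactly real time. If the potential is bounded below, however, they must also advance by a definite amount in imaginary time while crossing the bubble. A uniform Wick rotation then ends at a critical angle, where the saddle escapes to infinity in field space. The one-loop formula of Ref.~\cite{AGT} is thus confirmed and extended to all orders, on a contour that has to be bent near the bubble.

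Our results also give a partial answer to the question of Ref.~\cite{DSTUZ}. In quantum mechanics, contours with $\Re N\geq0$ that pass around the poles of the bounce produce a tower of different actions. For $d\geq2$ and real spatial coordinates, Eq.~\eqref{eq:flatten} shows that no such contour is regular, and Eq.~\eqref{eq:classical} shows that the action is always $S_B$.

We have not classified the complex saddles that are not continuations of the bounce, such as field-theoretical versions of the finite-time solutions of Refs.~\cite{NSY,BR,HST}. Nor have we computed intersection numbers. The divergence at $\theta_c$ is a property of the saddle and need not be one of the amplitude. Which configurations represent the decay on a straight contour below this angle remains an open question.

\appendix

\section{Analytic properties of the radial profile}
\label{app:profile}

\subsection{The origin}

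A solution of Eq.~\eqref{eq:radial} that is regular at $r=0$ satisfies
\begin{equation}
f(r)=f(0)+r^2\int_0^1\D y\,y\int_0^1\D y'\,y'^{\,d-1}\,V'\big(f(yy'r)\big).
\end{equation}
For small $|r|$, the right-hand side is a contraction on the functions with $|f-f(0)|\leq1$. This is true both for continuous functions on an interval and for even holomorphic functions on a disc. The two fixed points agree, so $F$ is holomorphic near $\zeta=0$. Near $\zeta>0$ it is holomorphic by Cauchy's existence theorem.

\subsection{The tail}

The function $u=r^{(d-1)/2}f$ satisfies $u''=(m^2+q)u$, where
\begin{equation}
q=\frac{(d-1)(d-3)}{4r^2}+\frac{V'(f)-m^2f}{f}.
\end{equation}
The last term is a polynomial in $f$ that vanishes at $f=0$. Since $q\to0$ and $u$ is polynomially bounded, $u$ decays exponentially. Then $q$ is integrable at infinity, and the standard asymptotics of linear equations show that $\chi=e^{mr}u$ tends to a finite limit $A$. Integrating $\chi''-2m\chi'=q\chi$ from infinity gives
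\begin{equation}
\label{eq:volterra}
\chi(r)=A+\int_0^\infty\D y\,\frac{1-e^{-2my}}{2m}\,(q\chi)(r+y),
\end{equation}
where $f=r^{-(d-1)/2}e^{-mr}\chi$ is to be inserted in $q$.

For $\Re r\geq1$ and $|\chi|\leq|A|+1$, both $q\chi$ and its derivative with respect to $\chi$ are bounded by $c\,(\Re r)^{-2}$. For large $R$, the right-hand side of Eq.~\eqref{eq:volterra} is therefore a contraction on the holomorphic functions on $\Re r>R$ that are bounded by $|A|+1$. It is also a contraction on the continuous functions on $(R,\infty)$ with the same bound. The holomorphic fixed point thus extends the real solution, which proves Eq.~\eqref{eq:tail}.

\subsection{An interior bound}

We prove Eq.~\eqref{eq:apriori} by a weighted-maximum argument of the kind used for superlinear elliptic equations~\cite{PQS}. By shrinking the disc slightly, we may assume that $f$ is holomorphic near its closure. Let $\kappa=2/(p-1)$, let $r_1$ maximize $(\delta-|r-r_0|)^\kappa|f(r)|$ on the disc, and put $\delta_1=\delta-|r_1-r_0|$. We may assume that $f\not\equiv0$, so that $\delta_1>0$.

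On $|r-r_1|\leq\delta_1/2$, maximality gives $|f(r)|\leq2^\kappa|f(r_1)|$. Also $|r_1|\geq\delta_1$, because the origin is outside the disc. Cauchy's inequalities and the differential equation then give
\begin{equation}
|V'(f(r_1))|\leq|f''(r_1)|+\frac{d-1}{\delta_1}|f'(r_1)|\leq\frac{c\,|f(r_1)|}{\delta_1^2}.
\end{equation}
Since $V'$ has degree $p$, either $|f(r_1)|\leq c$ or $|f(r_1)|^{p-1}\leq c\,\delta_1^{-2}$. As $\delta_1\leq1$, in both cases
\begin{equation}
\delta^\kappa|f(r_0)|\leq\delta_1^\kappa|f(r_1)|\leq c .
\end{equation}
The constant is uniform over potentials of the same degree whose coefficients are bounded and whose leading coefficient stays away from zero.

\end{document}
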